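\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\bS}{\mathbf S}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
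\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The Averaged Index Formula]{The Averaged Index Formula for Krein's Spectral Shift Function without Trace Class Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gesztesy and Makarov expressed Krein's spectral shift function of a trace class perturbation $H=H_0+G^*JG$ as an average of Fredholm indices built from the boundary values of $G(H_0-z)^{-1}G^*$. We show that, for relatively form-compact perturbations, this average is a spectral shift function wherever it is defined. More precisely, suppose the boundary values exist on a measurable set $\Sigma$. The average converges a.e.\ on $\Sigma$ if and only if $\ph(H)-U\ph(H_0)U^*$ is of trace class for some nondecreasing function $\ph$ with $\ph'>0$ a.e.\ on $\Sigma$ and some unitary $U$ with $U-I$ compact. For every such $\ph$ and $U$ it equals Krein's function of this trace class pair at $\ph(\la)$. We also obtain a trace formula for monotone Lipschitz functions under a necessary and sufficient condition. Examples show that in general one can neither omit $U$, nor take $\ph$ smooth, nor dispense with the boundary values.
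\end{abstract}

\maketitle

\section{Introduction}\label{s1}

We begin by fixing notation. Hilbert spaces are complex and separable, scalar products are linear in the first argument, and $I$ is the identity operator. We write $\cB_\infty$ for the compact operators and $\cB_p$ for the Schatten classes, with norms $\|\cdot\|_p$. The group of unitary operators $U$ with $U-I\in\cB_\infty$ is denoted by $\cU$, and its elements are called \emph{compact rotations}. If $M$ is self-adjoint, $E_M$ is its spectral measure and $\Xi(M)=E_M((-\infty,0))$. For orthogonal projections with compact difference,
\[
\ind(P,Q)=\dim(\ran P\cap\ker Q)-\dim(\ker P\cap\ran Q).
\]
Finally, $\C_+$ is the open upper half-plane, $|\Omega|$ and $1_\Omega$ are the Lebesgue measure and the indicator of $\Omega\subset\R$, and $d\omega(t)=\pi^{-1}(1+t^2)^{-1}dt$.

We now state the principal results. Let $H=H_0+G^*JG$, where $J=J^*=J^{-1}$ and $G(|H_0|+I)^{-1/2}$ is compact. Let $\Lambda$ be the set of $\la\in\R$ for which
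\[
A(\la)+iB(\la)=\lim_{y\downarrow0}G(H_0-\la-iy)^{-1}G^*
\]
exists in norm, with $A(\la)$ and $B(\la)$ self-adjoint, and put
\[
n(\la,t)=\ind\big(\Xi(J+A(\la)+tB(\la)),\Xi(J)\big),\qquad \la\in\Lambda,\ t\in\R.
\]
If $G\in\cB_2$, then $\Lambda$ has full measure, and the main theorem of Gesztesy and Makarov \cite{GM} represents Krein's spectral shift function \cite{Kr} as
\begin{equation}\label{GM}
\xi(\la,H_0,H)=\int_\R n(\la,t)\,d\omega(t)\quad\text{for a.e. }\la .
\end{equation}
The case $J=\pm I$ is due to Pushnitski \cite{Pu97}. In \cite{Pu01} he extended \eqref{GM} to a.e.\ $\la$ in an interval $\Omega$ under the two assumptions
\begin{equation}\label{Pu}
GE_{H_0}(\Omega)\in\cB_2,\qquad \ph(H)-\ph(H_0)\in\cB_1 .
\end{equation}
Here $\ph$ is a suitable monotone function, and the left-hand side of \eqref{GM} is read as $\xi(\ph(\la),\ph(H_0),\ph(H))$.

The right-hand side of \eqref{GM} requires much less than \eqref{Pu}: it is defined as soon as $\la\in\Lambda$ and the integral converges. Our first principal result (cf.\ Theorem~\ref{main}) says that nothing more is needed. For every measurable set $\Sigma\subset\Lambda$, one has
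\begin{equation}\label{conv}
\int_\R|n(\la,t)|\,d\omega(t)<\infty\quad\text{for a.e. }\la\in\Sigma
\end{equation}
\emph{if and only if} there are a nondecreasing function $\ph$, with $\ph'>0$ a.e.\ on $\Sigma$, and a compact rotation $U$ such that
\begin{equation}\label{adm}
\ph(H)-U\ph(H_0)U^*\in\cB_1 .
\end{equation}
For every such $\ph$ and $U$,
\begin{equation}\label{formula}
\xi\big(\ph(\la),U\ph(H_0)U^*,\ph(H)\big)=\int_\R n(\la,t)\,d\omega(t)\quad\text{for a.e. }\la\in\Sigma .
\end{equation}
Thus the trace class property is now a conclusion. Condition \eqref{conv} means exactly that the abstract scattering matrix $\bS(\la)$ differs from $I$ by a trace class operator. The result is therefore also a converse to the theorem of Birman and Krein \cite{BK} that trace class pairs have such scattering matrices.

The second principal result (cf.\ Theorem~\ref{tracef}) concerns a prescribed function. Let $F\subset\Lambda$ be a compact set on which the boundary values are attained uniformly and $J+A(\la)+iB(\la)$ is invertible. Such sets exhaust $\Lambda$ up to a null set. If $\ph$ is nondecreasing and Lipschitz with $\ph'=0$ off $F$, then \eqref{adm} holds for some $U\in\cU$ if and only if the integral in
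\begin{equation}\label{trace}
\tr\big(\ph(H)-U\ph(H_0)U^*\big)=\int_F\ph'(\la)\int_\R n(\la,t)\,d\omega(t)\,d\la
\end{equation}
converges absolutely, and then \eqref{trace} is valid.

The paper is organized as follows. Section~\ref{s2} reduces \eqref{adm} to a linear problem and introduces a norm-closed class of error terms, the negligible operators. Section~\ref{s3} contains the main analytic step: a monotone Lipschitz change of variables, however degenerate, changes the Hilbert transform by a negligible operator. Section~\ref{s4} derives \eqref{conv} and \eqref{formula} from \eqref{adm}. Section~\ref{s5} constructs $\ph$ and $U$. In Section~\ref{s6} we treat the trindex of \cite{GM} and a Schr\"odinger operator with a nonintegrable potential, and we give the counterexamples.

We close with the sources of the methods. Formula \eqref{GM} for $G\in\cB_2$ is used as an input. The spectral flow argument of Section~\ref{s4} is that of Pushnitski \cite{Pu01}, to which we add the rotation $U$. Compact rotations are suggested by the essential codimension of Brown, Douglas, and Fillmore \cite{BDF}. Section~\ref{s2} is close in spirit to Voiculescu's commutants modulo normed ideals \cite{Vo} and uses a trace lemma of Helton and Howe \cite{HH}. Section~\ref{s3} combines the commutator estimates of \cite{Ca}, \cite{CMM} with a corona decomposition of the kind used in \cite{DS}. Some such argument is needed because Lipschitz functions do not preserve trace class perturbations, see \cite{Pe}. An extension of \cite{GM} in another direction, to finite von Neumann algebras, is given in \cite{KMS}. For background on the spectral shift function we refer to \cite[Ch.~8]{Ya}.

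\section{Compact Rotations and Negligible Operators}\label{s2}

In this section $X$ and $Y$ are bounded self-adjoint operators in $\cH$, and
\[
\delta(Z)=XZ-ZY .
\]

\begin{lemma}\label{polar}
If $\delta(Q)\in\cB_1$ for some $Q\in I+\cB_\infty$, then $X-UYU^*\in\cB_1$ for some $U\in\cU$.
\end{lemma}
\begin{proof}
After adding a finite-rank operator to $Q$ we have $\|Q-I\|<1/3$, so that $\|Q^*Q-I\|<1$. Since $[Y,Q^*Q]=Q^*\delta(Q)-\delta(Q)^*Q\in\cB_1$, the binomial series gives $[Y,|Q|^{-1}]\in\cB_1$. Hence $U=Q|Q|^{-1}\in\cU$ satisfies $\delta(U)\in\cB_1$.
\end{proof}

\begin{definition}
A bounded operator $Z$ is \emph{negligible} for $(Y,X)$ if for every $\ep>0$ there is a $D\in\cB_\infty$ with $\|\delta(Z-D)\|_1<\ep$. We write $Z\equiv Z'$ if $Z-Z'$ is negligible.
\end{definition}

The negligible operators form a linear space containing $\cB_\infty$ and $\ker\delta$.

\begin{lemma}\label{negl}
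{\rm(i)} Suppose that $\delta(Z)\in\cB_1$ and that $\tr(\delta(Z)W)=0$ for all bounded $W$ with $WX=YW$. Then $\delta(Z)$ lies in the trace norm closure of $\delta(\cB_1)$. In particular, $Z$ is negligible.

{\rm(ii)} If $C\in\cB_\infty$, $\delta(C)\in\cB_1$, and $\ep>0$, then $\|C-C'\|+\|\delta(C-C')\|_1<\ep$ for some $C'\in\cB_1$.

{\rm(iii)} A norm limit of negligible operators is negligible.
\end{lemma}
\begin{proof}
For $C\in\cB_1$ one has $\tr(\delta(C)W)=\tr(C(WX-YW))$. So (i) follows from the Hahn--Banach theorem.

The averages $\alpha_r(Z)=r^{-1}\int_0^re^{isX}Ze^{-isY}ds$ commute with $\delta$ and are contractive in the operator and trace norms. If $\delta(Z)\in\cB_1$, then $Z-\alpha_r(Z)\in\cB_1$. Moreover, $\|\alpha_r(\delta(C))\|_1\le2\|C\|_1/r$. Hence $\alpha_r\to0$ pointwise on the closure of $\delta(\cB_1)$ as $r\to\infty$.

(ii) If $WX=YW$, then $\delta(C)W=[X,CW]$. The commutators of $X$ with $\Re(CW)$ and $\Im(CW)$ are then of trace class. Their traces vanish, as one sees in eigenbases of these two compact self-adjoint operators. Thus (i) applies to $C$. Choose $C_0$ of finite rank with $\|C-C_0\|<\ep/2$ and take $C'=C-\alpha_r(C-C_0)$ with $r$ large.

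(iii) Let $Z$ be negligible. Choose $D_1\in\cB_\infty$ with $\|\delta(Z-D_1)\|_1<\ep/2$, and $C_0$ of finite rank with $\|D_1-C_0\|<\ep$. For large $r$, the compact operator $D=Z-\alpha_r(Z-D_1+C_0)$ satisfies
\[
\|\delta(Z-D)\|_1<\ep,\qquad\|D\|\le2\|Z\|+\ep .
\]
A norm limit of negligible operators is a sum $\sum_mZ_m$ of negligible operators with $\sum_m\|Z_m\|<\infty$. Apply the preceding estimates to $Z_m$ with $2^{-m}\ep$ in place of $\ep$, and add.
\end{proof}

An operator in one factor of a tensor product is denoted by the same letter when it acts in the product.

\begin{lemma}\label{tensor}
Let $M$ be bounded and self-adjoint in a Hilbert space $\mathcal L$, and let $Z$ be negligible for $(M,M)$. Let $\cZ_0,\cZ_1\colon\cH\to\mathcal L\otimes\cK$ be bounded, with $\cZ_0Y=M\cZ_0$ and $\cZ_1X=M\cZ_1$. Assume that $\|(I-\Pi_N)\cZ_0\|\to0$ for some finite-rank projections $\Pi_N$ in $\cK$. Then $\cZ_1^*Z\cZ_0$ is negligible for $(Y,X)$.
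\end{lemma}
\begin{proof}
For compact $D$, the operator $\cZ_1^*(D\otimes\Pi_N)\cZ_0$ is compact, and
\[
\delta\big(\cZ_1^*((Z-D)\otimes\Pi_N)\cZ_0\big)=\cZ_1^*([M,Z-D]\otimes\Pi_N)\cZ_0 .
\]
Hence $\cZ_1^*(Z\otimes\Pi_N)\cZ_0$ is negligible. Let $N\to\infty$ and use Lemma~\ref{negl}\,(iii).
\end{proof}

\section{The Hilbert Transform under a Lipschitz Change of Variables}\label{s3}

\begin{hypothesis}\label{h3}
$\Delta$ is a compact interval, and $\ph$ is a nondecreasing Lipschitz function on $\Delta$ with $w=\ph'\le1$.
\end{hypothesis}

In this section $X=Y$ is multiplication by $\ph$ in $L^2(\Delta)$, so $\delta(Z)=[\ph,Z]$. The sign $\lesssim$ hides an absolute constant, and $\mathcal M$ is the uncentered Hardy--Littlewood maximal operator. On any interval, $\sH$ denotes the operator with kernel $\mathrm{p.v.}\,(x-y)^{-1}$.

If $\psi$ is nondecreasing and Lipschitz on a bounded interval $S$, then $C_\psi f=\sqrt{\psi'}\,f\circ\psi$ is an isometry of $L^2(\psi(S))$ onto $L^2(\{\psi'>0\})\subset L^2(S)$. The operator $\sH_\psi=C_\psi\sH C_\psi^*$ has the kernel $\sqrt{\psi'(x)\psi'(y)}/(\psi(x)-\psi(y))$ and satisfies
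\begin{equation}\label{rankone}
\|\sH_\psi\|\le\pi,\qquad[\psi,\sH_\psi]=(\,\cdot\,,\sqrt{\psi'})\sqrt{\psi'} .
\end{equation}
We first record a well-known consequence of the bounds for Calder\'on's commutators.

\begin{lemma}\label{cald}
If $|\psi'-\rho|\le\eta\rho$ a.e.\ on $S$, where $\rho>0$ and $\eta\le1/2$, then $\|\sH_\psi-\sH\|\lesssim\eta$ in $L^2(S)$.
\end{lemma}
\begin{proof}
We may take $\rho=1$. Put $u(x)=\psi(x)-x$. By \cite{CMM}, the kernels $(u(x)-u(y))^k(x-y)^{-k-1}$, truncated to $|x-y|>\ep$, define operators of norm $\lesssim(1+k)^4\eta^k$, uniformly in $\ep$. Expand $(\psi(x)-\psi(y))^{-1}$ in a geometric series, use $|\sqrt{\psi'}-1|\le\eta$, and let $\ep\to0$. On bounded functions, the principal values in the variables $x$ and $\psi(x)$ agree wherever $\psi$ is differentiable.
\end{proof}

The \emph{diagonal} of a trace class operator $R$ in $L^2(\Delta)$ is the function $r\in L^1(\Delta)$ such that $\tr(Ru)=\int ru\,dx$ for all $u\in L^\infty(\Delta)$. The operators in $\delta(\cB_1)$ have diagonal zero.

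\begin{lemma}\label{diag}
Assume Hypothesis~\ref{h3}. If $\delta(Z)\in\cB_1$ and its diagonal vanishes a.e.\ on $\{w>0\}$, then $Z$ is negligible.
\end{lemma}
\begin{proof}
On $L^2(\{w>0\})$ the operator $\ph$ has simple absolutely continuous spectrum, as $C_\ph$ shows. Its part $\ph_s$ in $L^2(\{w=0\})$ is singular, because $\ph$ maps $\{\ph'=0\}$ to a null set. So every $W$ commuting with $\ph$ has the form $u\oplus W_s$ with $u\in L^\infty(\{w>0\})$. Then $\tr(\delta(Z)W)=\tr[\ph_s,Z_sW_s]$, where $Z_s$ is the compression of $Z$ to $L^2(\{w=0\})$.

A purely singular bounded self-adjoint operator is the sum of a diagonal self-adjoint operator and a trace class operator \cite{CP}. Neither summand contributes to the last trace. Lemma~\ref{negl}\,(i) completes the proof.
\end{proof}

\begin{lemma}\label{ftc}
Let $P\subset\Delta$ be an interval with midpoint $x_0$, and let $\Omega\subset\Delta\setminus P$. Let $k$ be a bounded kernel on $P\times\Omega$, absolutely continuous in $x$, with $|\partial_xk(x,y)|\le m(x)/|x-y|$. Then the kernel $k(x,y)-k(x_0,y)$ defines an operator of trace norm at most $\sqrt2\int_Pm\,dx$.
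\end{lemma}
\begin{proof}
For $s\in P$, let $P_s$ be the interval between $s$ and the nearest endpoint of $P$. Then
\[
k(x,y)-k(x_0,y)=\int_P\sgn(s-x_0)\,1_{P_s}(x)\,\partial_sk(s,y)\,ds .
\]
The integrand has rank one, and $\|\partial_sk(s,\cdot)\|^2_{L^2(\Omega)}\le2m(s)^2/|P_s|$.
\end{proof}

The next theorem is the main technical result of the paper.

\begin{theorem}\label{hilbert}
Assume Hypothesis~\ref{h3}. Then $\sH\equiv\sH_\ph$.
\end{theorem}
\begin{proof}
We may assume that $\ph$ is not constant. Fix $\eta\in(0,1/2]$. By Lemma~\ref{negl}\,(iii), Lemma~\ref{diag}, and \eqref{rankone}, it suffices to find a bounded operator $D$ such that
\begin{equation}\label{goal}
\|D\|\lesssim\eta,\qquad\delta(\sH-D)\in\cB_1,\qquad\delta(\sH-D)\text{ has diagonal }w .
\end{equation}

\emph{Step 1: stopping intervals.} For a dyadic subinterval $S$ of $\Delta$, let $\rho_S$ be the mean of $w$ over $S$. If $\rho_S>0$, let $\cP(S)$ be the family of maximal dyadic intervals $P\subseteq S$ having a half $P'$ with $|\rho_{P'}-\rho_S|>\eta\rho_S$. Put $S^\circ=S\setminus\bigcup\cP(S)$. By maximality and Lebesgue's differentiation theorem,
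\begin{equation}\label{near}
|\rho_P-\rho_S|\le\eta\rho_S\ \text{ for }P\in\cP(S),\qquad|w-\rho_S|\le\eta\rho_S\ \text{ a.e.\ on }S^\circ .
\end{equation}
The \emph{successors} of $S$ are all halves $P'$ of intervals in $\cP(S)$ with $\rho_{P'}>0$. Let $\cS$ consist of $\Delta$ and its iterated successors. We claim that
\begin{equation}\label{pack}
\sum_{S\in\cS}\theta_S<\infty,\qquad\text{where }\ \theta_S=|S|\rho_S^{1/2}\ge\int_Sw\,dx .
\end{equation}

Let $v=w/\rho_S$ on $S^\circ$, and $v=\rho_{P'}/\rho_S$ on each half $P'$ of each $P\in\cP(S)$. Then $v$ has mean $1$ over $S$, and $2\sqrt v=1+v-(1-\sqrt v)^2$. On at least one half of each $P$ we have $|1-\sqrt v|\ge\eta/3$. Hence $\int_S\sqrt v\le|S|-\eta^2|S\setminus S^\circ|/36$. Since $\sqrt v\ge1/2$ on $S^\circ$, it follows that
\[
\int_{S\setminus S^\circ}\sqrt v\,dx\le(1-\eta^2/36)|S| .
\]
Thus the sum of $\theta_{S'}$ over the successors $S'$ of $S$ is at most $(1-\eta^2/36)\theta_S$, which proves \eqref{pack}. By \eqref{pack}, a.e.\ point of $\{w>0\}$ belongs to only finitely many $S\in\cS$, and hence to exactly one set $S^\circ$.

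\emph{Step 2: the operator $D$.} For $S\in\cS$, let $E_S$ be the orthogonal projection in $L^2(S)$ which averages over each $P\in\cP(S)$ and is the identity on $L^2(S^\circ)$. Let $\Pi_S$ be $E_S$ minus the projection onto the constants on $S$. Extended by zero to $L^2(\Delta)$, the projections $\Pi_S$ are mutually orthogonal. Indeed, if $S'\subsetneq S$, functions in $\ran\Pi_S$ are constant on $S'$.

Let $\ph_S$ be the function on $S$ obtained from $\ph$ by linear interpolation on each $P\in\cP(S)$, so that $\ph_S'=E_Sw$. For an operator $Z$ in $L^2(S)$ put $Z^\flat=Z-\sum_{P\in\cP(S)}1_PZ1_P$. This operation at most doubles the operator and trace norms. Define
\[
K_S=(1_S\sH1_S)^\flat,\quad K_S'=(\sH_{\ph_S})^\flat,\quad D_S=K_S-K_S',\quad D=\sum_{S\in\cS}\Pi_SD_S\Pi_S .
\]
By \eqref{near} and Lemma~\ref{cald}, $\|D\|\le\sup_S\|D_S\|\lesssim\eta$.

The operator $\delta(\sH)$ has the bounded kernel $L(x,y)=(\ph(x)-\ph(y))/(x-y)$. Let $L_P$ be the restriction of $L$ to pairs of points in different halves of $P$. Sort the pairs $x\ne y$ by the smallest $S\in\cS$ containing both points, and note that $L=0$ on $P'\times P'$ if $\rho_{P'}=0$. This gives the strongly convergent expansion
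\begin{equation}\label{expand}
\delta(\sH-D)=\sum_{S\in\cS}\Big(R_S+\sum_{P\in\cP(S)}L_P\Big),\qquad R_S=\delta(K_S-\Pi_SD_S\Pi_S).
\end{equation}

\emph{Step 3: trace norms.} Fix $S$, and write $Z\approx Z'$ if $\|Z-Z'\|_1\lesssim\theta_S$. Put $m=\mathcal M(w1_S)$. For $x,y\in S$,
\[
|\partial_xL(x,y)|=\frac{|w(x)-L(x,y)|}{|x-y|}\le\frac{m(x)}{|x-y|},\qquad\int_Sm\,dx\lesssim|S|^{1/2}\|w1_S\|_{L^2}\le\theta_S .
\]
If $x_0$ is the midpoint of one half of $P$ and $y$ lies in the other half, then $L(x_0,y)\le4\rho_P$. Lemma~\ref{ftc} therefore gives $\sum_P\|L_P\|_1\lesssim\theta_S$.

Next apply Lemma~\ref{ftc} to $L$ on $P\times(S\setminus P)$, which is the kernel of $1_P\delta(K_S)$. Since $I-E_S$ annihilates $1_P$ and $L^2(S^\circ)$, we obtain $(I-E_S)\delta(K_S)\approx0$. As $\delta(K_S)$ is self-adjoint,
\begin{equation}\label{split}
\delta(K_S)\approx E_S\delta(K_S')E_S+E_S\delta(D_S)E_S .
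\end{equation}

The function $u=\ph-\ph_S$ vanishes on $S^\circ$. On each $P$, both $|u|$ and the oscillation of $\ph$ are at most $\int_Pw$, and $E_S1_P$ has rank one. Hence $uE_S\approx0$ and $\delta(E_S)\approx0$. Together with \eqref{rankone} this yields
\begin{gather*}
E_S\delta(K_S')E_S=E_S[\ph_S,\sH_{\ph_S}]^\flat E_S+E_S[u,K_S']E_S\approx0,\\
E_S\delta(D_S)E_S\approx\delta(E_SD_SE_S)\approx\delta(\Pi_SD_S\Pi_S).
\end{gather*}
The last step holds because $E_SD_SE_S-\Pi_SD_S\Pi_S$ has rank at most two and the oscillation of $\ph$ on $S$ is at most $\theta_S$. By \eqref{split}, $R_S\approx0$. So \eqref{expand} converges in trace norm, by \eqref{pack}.

\emph{Step 4: diagonals.} Each $L_P$ has diagonal zero, and $R_S$ has the same diagonal as $\delta(K_S-E_SD_SE_S)$. The compression of the latter operator to $L^2(P)$, $P\in\cP(S)$, is zero. Its compression to $L^2(S^\circ)$ is that of $[\ph_S,\sH_{\ph_S}]$, with kernel $\sqrt{w(x)w(y)}$. Thus $R_S$ has diagonal $w1_{S^\circ}$. Summing over $S$ proves \eqref{goal}.
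\end{proof}

Now let $F$ be a nonempty compact subset of the interior of $\Delta$, and put $d(x)=\dist(x,F)$. The components of $\Delta\setminus F$ are called \emph{gaps}. Let $k(x,y)=0$ if $x$ and $y$ lie in the same gap, and $k(x,y)=(x-y)^{-1}$ otherwise. In the second case $|x-y|\ge d(x)+d(y)$. Consider the matrix $\sK=(\sK_{ij})_{i,j=0,1}$ of operators with kernels
\[
\sK_{ij}(x,y)=(-d(x)\partial_x)^i(-d(y)\partial_y)^jk(x,y).
\]
Here $d(x)\partial_x$ is read as zero on $F$, and $\sK_{00}=\sH-\sum_{\text{gaps }P}1_P\sH1_P$. Put $\sH_F=1_F\sH1_F$.

\begin{corollary}\label{matrix}
Assume Hypothesis~\ref{h3}, with $w=0$ off $F$. Then $\sK$ is bounded in $L^2(\Delta)^2$, and
\[
\sK\equiv\sH_F\oplus0,\qquad\sH_F\equiv\sH_\ph .
\]
\end{corollary}
\begin{proof}
Since $\ph$ is constant on each gap, $\sK_{00}\equiv\sH\equiv\sH_\ph$. Multiplying the second relation on both sides by $1_F$ gives $\sH_F\equiv\sH_\ph$. As $\sK_{01}=-\sK_{10}^*$, it remains to show that $\sK_{10}$ and $\sK_{11}$ are bounded and negligible.

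Their kernels vanish for $|x-y|<d(x)$ and are bounded by $2d(x)|x-y|^{-2}$. Hence $|\sK_{1j}f|\lesssim\mathcal Mf$. Let $P$ be a gap with midpoint $x_0$. On $P\times(\Delta\setminus P)$, the kernel $(\ph(x)-\ph(y))\sK_{1j}(x,y)$ has $x$-derivative $\lesssim|x-y|^{-1}$ in modulus, and its modulus at $x_0$ is $\lesssim|P|/|x_0-y|$. Lemma~\ref{ftc} gives $\|1_P\delta(\sK_{1j})\|_1\lesssim|P|$. Since $1_F\delta(\sK_{1j})=0$, Lemma~\ref{diag} applies.
\end{proof}

\section{The Index Function of an Admissible Pair}\label{s4}

\begin{hypothesis}\label{h4}
$H_0$ is self-adjoint in $\cH$, $J=J^*=J^{-1}$ acts in $\cK$, and $G\colon\dom(|H_0|^{1/2})\to\cK$ is such that $G(|H_0|+I)^{-1/2}$ is compact.
\end{hypothesis}

Put $R_0(z)=(H_0-z)^{-1}$ and
\[
T(z)=G(GR_0(\bar z))^*,\quad\Phi(z)=J+T(z),\quad A(z)=\Re T(z),\quad B(z)=\Im T(z).
\]
For nonreal $z$ the operator $T(z)$ is compact and $\Phi(z)$ is invertible. The self-adjoint operator $H=H_0+G^*JG$ is defined through its resolvent $R(z)$ by
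\begin{equation}\label{res}
R(z)-R_0(z)=-(GR_0(\bar z))^*\Phi(z)^{-1}GR_0(z),
\end{equation}
see \cite[\S\S1.9, 1.10]{Ya} or \cite[\S2.2]{Pu01}. For $\la\in\Lambda$ we write $T(\la)$, $\Phi(\la)$, and so on, for the boundary values. We call $\la\in\Lambda$ \emph{regular} if $\Phi(\la)$ is invertible.

\begin{lemma}\label{regular}
Assume Hypothesis~\ref{h4}. Then a.e.\ $\la\in\Lambda$ is regular.
\end{lemma}
\begin{proof}
The function $-\Phi^{-1}$ has nonnegative imaginary part in $\C_+$. So, for a.e.\ $\la$, each matrix element of $\Phi(\la+iy)^{-1}$ in a fixed orthonormal basis stays bounded as $y\downarrow0$. Suppose such a $\la\in\Lambda$ is not regular. Then $\|\Phi(\la+iy)^{-1}\|\to\infty$. The operators $\Psi_y=\Phi(\la+iy)^{-1}/\|\Phi(\la+iy)^{-1}\|$ tend to zero weakly, and $\Phi(\la)\Psi_y$ and $\Psi_y\Phi(\la)$ tend to zero in norm. Hence $\Psi_y=JT(\la)\Psi_yT(\la)J+o(1)$. This tends to zero in norm because $T(\la)$ is compact, a contradiction.
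\end{proof}

For $z\in\C_+$, and for regular real $z$, put
\begin{align*}
n(z,t)&=\ind\big(\Xi(J+A(z)+tB(z)),\Xi(J)\big),\\
\bS(z)&=I-2iB(z)^{1/2}\Phi(z)^{-1}B(z)^{1/2}\in\cU .
\end{align*}
Let $\zeta(t)=(t+i)/(t-i)=\exp(-2\pi i\,\omega((-\infty,t)))$. A \emph{counting function} of $M\in\cU$ is a nonincreasing right-continuous function $\nu\colon\R\to\mathbb Z$ with $\nu(t-0)-\nu(t)=\dim\ker(M-\zeta(t))$ for all $t$. It is unique up to an additive integer.

Given a norm-continuous family $M_x\in\cU$, we call a family $\nu_x$ of counting functions \emph{continuous} if, for each $t$, $\nu_x(t)$ is locally constant on $\{x:\zeta(t)\notin\spec M_x\}$. Locally such a family exists and is determined by one of its members, by the stability of isolated eigenvalues. By the lifting property of coverings, the same is true globally on a convex parameter set. This is the spectral flow of \cite[\S3]{Pu01}.

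\begin{lemma}\label{count}
Assume Hypothesis~\ref{h4}. Then $n(z,\cdot)$ is a counting function of $\bS(z)$, and this family is continuous on $\C_+$. If $\la$ is regular, then $n(\la+iy,t)\to n(\la,t)$ as $y\downarrow0$ for all but countably many $t$. Moreover, $n(\la,\cdot)\in L^1(d\omega)$ if and only if $\bS(\la)-I\in\cB_1$, and in this case
\begin{equation}\label{BK}
\|\bS(\la)-I\|_1\le2\pi\!\int|n(\la,t)|\,d\omega(t),\qquad\det\bS(\la)=e^{-2\pi i\int n(\la,t)\,d\omega(t)} .
\end{equation}
\end{lemma}
\begin{proof}
The operator $\bS-\zeta(t)$ is a nonzero multiple of $I+(t-i)B^{1/2}\Phi^{-1}B^{1/2}$. Its kernel therefore has the same dimension as that of $I+(t-i)\Phi^{-1}B=\Phi^{-1}(J+A+tB)$. Since $\Phi$ is invertible, $B$ is positive definite on $\ker(J+A+tB)$. So the eigenvalues of $J+A+tB$ cross zero with positive speed, and $n(z,\cdot)$ has the required jumps. Where $J+A+tB$ is invertible, the index is stable under small changes of $A$, $B$, and $t$. This proves the assertions on continuity and convergence.

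Put $s_j^\pm=\omega\{t:\pm n(\la,t)\ge j\}$ for $j\ge1$. Then $s_j^\pm\to0$ and $\int|n|\,d\omega=\sum_j(s_j^++s_j^-)$. Apart from the value $1$, the numbers $\exp(\mp2\pi is_j^\pm)$ are the eigenvalues of $\bS(\la)$, with multiplicity. The remaining assertions follow.
\end{proof}

The pairs $(Y,X)$ of bounded self-adjoint operators with compact difference form a real linear space. Let $\nu(\cdot\,;Y,X)$ be the continuous family of counting functions of $e^{iY}e^{-iX}$ on this space with $\nu(\cdot\,;0,0)=0$. Then $\nu(\cdot\,;Y,Y)=0$ for all $Y$. Since $\zeta(0)=-1$, the segment from $(Y,Y)$ to $(Y,X)$ shows that
\begin{equation}\label{small}
\nu(0;Y,X)=0\quad\text{if }\|X-Y\|<1 .
\end{equation}
For $z=\la+iy\in\C_+$ put $a_z(x)=2\arctan((x-\la)/y)$, so that $e^{ia_z(x)}=-(x-z)/(x-\bar z)$.

\begin{lemma}\label{flow}
Assume Hypothesis~\ref{h4}. Then $f(H)-f(H_0)\in\cB_\infty$ for every $f\in C([-\infty,\infty])$, and
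\begin{equation}\label{nnu}
n(z,t)=\nu(t;a_z(H_0),a_z(H)),\qquad z\in\C_+,\ t\in\R .
\end{equation}
\end{lemma}
\begin{proof}
As an improper weak integral,
\[
a_{iy}(H)-a_{iy}(H_0)=2\int_y^\infty\Re\big(R(is)-R_0(is)\big)\,ds .
\]
Insert \eqref{res}. Since $\|T(is)\|\to0$ as $s\to\infty$, the factor $\Phi(is)^{-1}$ is bounded for $s\ge1$. By the spectral theorem,
\[
\int_1^\infty\|(|H_0|+I)^{1/2}R_0(\pm is)h\|^2ds\le3\|h\|^2 .
\]
Hence, if $G$ is replaced by $GE_{H_0}([-r,r])$ in the two outer factors, the error tends to zero in norm as $r\to\infty$, uniformly in $y\ge1$. After this replacement the integrand is compact and of norm $O(s^{-2})$. So $a_{iy}(H)-a_{iy}(H_0)$ is compact and tends to zero in norm as $y\to\infty$. The first assertion now follows from the Stone--Weierstrass theorem.

By \eqref{res}, $e^{ia_z(H_0)}e^{-ia_z(H)}=I-2iZ^*\Phi(z)^{-1}Z$, where $Z=y^{1/2}GR_0(z)$ and $ZZ^*=B(z)$. By polar decomposition, this operator and $\bS(z)$ have the same eigenvalues different from $1$, with multiplicity. Thus both sides of \eqref{nnu} are continuous families of counting functions of $\bS(z)$. By \eqref{small}, both vanish at $t=0$, $z=iy$ for large $y$. Hence they coincide.
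\end{proof}

\begin{definition}
A pair $(\ph,U)$, with $\ph\colon\R\to\R$ nondecreasing and $U\in\cU$, is \emph{admissible} if $\ph(H)=U\ph(H_0)U^*+V'$ for some $V'\in\cB_1$.
\end{definition}

The next result does not require boundary values of $T$.

\begin{theorem}\label{invar}
Assume Hypothesis~\ref{h4}. Let $(\ph,U)$ be admissible, and put $X=\ph(H)$, $Y=U\ph(H_0)U^*$. For a.e.\ $\la$ with $\ph'(\la)>0$, the limit $n(\la+i0,t)$ of $n(\la+iy,t)$ as $y\downarrow0$ exists for all but countably many $t$, and
\begin{equation}\label{xi}
\xi(\ph(\la),Y,X)=\int_\R n(\la+i0,t)\,d\omega(t).
\end{equation}
Moreover,
\begin{equation}\label{L1}
\iint\ph'(\la)\,|n(\la+i0,t)|\,d\omega(t)\,d\la\le\|V'\|_1 .
\end{equation}
If $\ph$ is locally absolutely continuous, then $\tr V'=\iint\ph'(\la)\,n(\la+i0,t)\,d\omega(t)\,d\la$.
\end{theorem}
\begin{proof}
The pair $(Y,X)$ satisfies Hypothesis~\ref{h4} with $|V'|^{1/2}$ and $\tilde J=\sgn V'$ (where $\sgn0=1$) in place of $G$ and $J$. We mark its objects by a tilde. Almost every real point is regular for this pair, and \eqref{GM} holds for it. For Borel functions $g\ge0$,
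\begin{equation}\label{cov}
\int g(\ph(\la))\ph'(\la)\,d\la\le\int g(x)\,dx .
\end{equation}
So we may fix $\la$ such that $0<\ph'(\la)<\infty$, $\la$ is not an eigenvalue of $H_0$, and $\ph(\la)$ is a regular point of $(Y,X)$ at which \eqref{GM} holds. Put $z=\la+iy$ and $z'=\ph(\la)+iy\ph'(\la)$, and let $y\downarrow0$.

First, $a_{z'}\circ\ph-a_z\to0$ uniformly on $\R$. Indeed,
\[
a_{z'}(\ph(x))=2\arctan\big(q(x)(x-\la)/y\big),\qquad q(x)\to1\ \text{ as }x\to\la .
\]
Near $\la$ we use $|\arctan(qs)-\arctan s|\le|\log q|$. Outside a fixed neighborhood of $\la$, both functions tend uniformly to $\pi\sgn(x-\la)$, by monotonicity.

Second, $W_y=\exp(ia_{z'}(\ph(H_0)))$ and its adjoint tend strongly to $-I$. Let $U_s$, $0\le s\le1$, be a norm-continuous path in $\cU$ from $U$ to $I$. The operators $U_s-I$ form a compact subset of $\cB_\infty$. Hence $\|U_sW_yU_s^*-W_y\|\to0$ uniformly in $s$.

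Join $(a_{z'}(Y),a_{z'}(X))$ to $(a_{z'}(\ph(H_0)),a_{z'}(X))$ by means of $U_s$, and then to $(a_z(H_0),a_z(H))$ by a segment. All pairs on this path have compact difference, and the associated unitary operators stay within $o(1)$ of the initial one. If $\zeta(t)\notin\spec\tilde\bS(\ph(\la))$, the distance from $\zeta(t)$ to the spectrum of the initial operator is bounded below for small $y$. So $\nu(t;\cdot,\cdot)$ is constant along the path. By Lemmas~\ref{flow} and~\ref{count}, for small $y$,
\[
n(z,t)=\tilde n(z',t)=\tilde n(\ph(\la),t).
\]
This proves that the limit exists, and \eqref{xi} follows from \eqref{GM} for $(Y,X)$.

With $\Pi=I-\Xi(\tilde J)$ and $C=\tilde A(x)+t\tilde B(x)$ we have
\[
\tilde n(x,t)\le\dim\big(\ran\Xi(\tilde J+C)\cap\ran\Pi\big)\le\operatorname{rank}\Xi(I+\Pi C\Pi).
\]
The right-hand side is the index function of $(Y,Y+V'_+)$. By \eqref{GM}, its integral with respect to $d\omega\,dx$ is $\tr V'_+$. In the same way, the negative part of $\tilde n$ has integral at most $\tr V'_-$. Now \eqref{cov} gives \eqref{L1}.

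Finally, $\tr V'=\int\xi(x,Y,X)\,dx$, and $\xi(\cdot,Y,X)$ vanishes outside any closed interval containing both spectra. The substitution $x=\ph(\la)$ gives the last assertion.
\end{proof}

By \eqref{xi}, the following definition does not depend on the choice of $(\ph,U)$. For $U=I$ it is the usual definition by the invariance principle \cite[\S8.11]{Ya}.

\begin{definition}\label{ssf}
The pair $(H_0,H)$ \emph{has a spectral shift function on} a measurable set $\Sigma$ if there is an admissible pair $(\ph,U)$ with $\ph'>0$ a.e.\ on $\Sigma$. We then put $\xi(\la,H_0,H)=\xi(\ph(\la),U\ph(H_0)U^*,\ph(H))$ for a.e.\ $\la\in\Sigma$.
\end{definition}

\section{Existence of the Spectral Shift Function}\label{s5}

We call a compact set $F\subset\Lambda$ \emph{regular} if all its points are regular and $T(\la+iy)\to T(\la)$ uniformly on $F$. Fix a nonempty regular set $F$, and put $\Delta=[\min F-1,\max F+1]$.

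To treat $H_0$ and $H$ together, write $H_1=H$, $R_1=R$, $G_0=G$, $G_1=JG$, and $E_\ell=E_{H_\ell}$ for $\ell=0,1$. By \eqref{res}, $G_1R_1(z)=\Phi(z)^{-1}GR_0(z)$. Inserting this back into \eqref{res} gives
\begin{equation}\label{form}
(h_0,H_1h_1)-(H_0h_0,h_1)=(G_0h_0,G_1h_1),\qquad h_\ell\in\dom H_\ell .
\end{equation}
The operators $B_\ell(z)=(\Im z)\,G_\ell R_\ell(z)(G_\ell R_\ell(z))^*$ equal $B$ for $\ell=0$ and $\Phi^{-1}B(\Phi^{-1})^*$ for $\ell=1$. So they extend to continuous $\cB_\infty$-valued functions on the compact set $F+i[0,|\Delta|]$. Put $b_\ell(\la)=(B_\ell(\la)/\pi)^{1/2}$ for $\la\in F$.

Nothing is assumed about the spectral measures $E_\ell$ away from $F$. The next lemma nevertheless transfers the problem to the operator $\sK$ of Section~\ref{s3}. From now on $\delta(Z)=\ph(H)Z-Z\ph(H_0)$.

\begin{lemma}\label{transfer}
Assume Hypothesis~\ref{h4}. Let $\ph$ be nondecreasing and Lipschitz, with $\ph'\le1$ and $\ph'=0$ off $F$. For $\ell=0,1$ there are bounded operators
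\[
\cV_\ell\colon\cH\to L^2(F;\cK),\qquad\cZ_\ell\colon\cH\to L^2(\Delta;\cK)^2,
\]
which intertwine $\ph(H_\ell)$ with multiplication by $\ph$ and have the following properties.

{\rm(i)} $\cZ_\ell h=(b_\ell\cV_\ell h,0)$ on $F$.

{\rm(ii)} $\|(I-\Pi_N)\cZ_\ell\|\to0$ whenever the projections $\Pi_N$ tend strongly to $I$ in $\cK$.

{\rm(iii)} $\delta(E_1(\Delta)E_0(\Delta))=\delta(\cZ_1^*\sK\cZ_0)$.
\end{lemma}
\begin{proof}
For $e\in\cK$, the measure $\Omega\mapsto\|(G_\ell E_\ell(\Omega))^*e\|^2$ has the Poisson integral $(B_\ell(z)e,e)/\pi$. Hence its restriction to $F$ is absolutely continuous, with density $\|b_\ell(\la)e\|^2$. By polarization, the map
\[
1_\Omega b_\ell e\longmapsto(G_\ell E_\ell(\Omega))^*e,\qquad\Omega\subset F\text{ Borel},\ e\in\cK,
\]
extends to an isometry on the closed span of these functions. Extend it by zero to $L^2(F;\cK)$, and let $\cV_\ell$ be its adjoint. Then $\cV_\ell E_\ell(\Omega)=1_\Omega\cV_\ell$ for all Borel sets $\Omega$, and
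\begin{equation}\label{onF}
G_\ell E_\ell(\Omega)h=\int_\Omega b_\ell(\la)(\cV_\ell h)(\la)\,d\la,\qquad\Omega\subset F .
\end{equation}

Partition $\Delta\setminus F$ into intervals $W$ with $|W|=\dist(W,F)$, so that $|W|\le d\le2|W|$ on $W$. Define $\cZ_\ell h=(f,g)$ on $F$ by (i), and on each $W$ by
\[
f=|W|^{-1}G_\ell E_\ell(W)h,\qquad g(x)=\frac{G_\ell E_\ell(W_x)h-|W_x|f}{d(x)},\qquad W_x=W\cap(-\infty,x].
\]
For a projection $\Pi$ in $\cK$, let $\beta(\Pi)^2$ be the maximum of $\|\Pi B_\ell\Pi\|$ on $F+i[0,|\Delta|]$. For $\la\in F$ and $0<y\le|\Delta|$,
\[
\|\Pi G_\ell E_\ell([\la-y,\la+y])\|^2\le2y^2\|\Pi G_\ell R_\ell(\la+iy)\|^2\le2y\,\beta(\Pi)^2 .
\]
Taking $y=2|W|$, we find that the norms of $\Pi f$ and $\Pi g$ in $L^2(W;\cK)$ are at most $4\beta(\Pi)\|E_\ell(W)h\|$. Hence $\|\Pi\cZ_\ell\|\lesssim\beta(\Pi)$. This proves that $\cZ_\ell$ is bounded. It also proves (ii), since the values of $B_\ell$ form a compact subset of $\cB_\infty$. The intertwining property holds because $\ph$ is constant on each $W$.

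For a polynomial $p$, integration by parts on each $W$ and \eqref{onF} give
\begin{equation}\label{parts}
G_\ell\,p(H_\ell)E_\ell(\Delta)h=\int_\Delta\big(p(x)f(x)-d(x)p'(x)g(x)\big)\,dx .
\end{equation}
For $h_\ell\in\ran E_\ell(\Delta)$, formula \eqref{form} gives
\[
(h_0,H_1^mh_1)-(H_0^mh_0,h_1)=\sum_{r+s=m-1}(G_0H_0^rh_0,G_1H_1^sh_1).
\]
Inserting \eqref{parts}, we obtain for every polynomial $\psi$
\begin{equation}\label{doi}
E_1(\Delta)\psi(H_1)E_0(\Delta)-E_1(\Delta)\psi(H_0)E_0(\Delta)=\cZ_1^*\mathsf L^\psi\cZ_0,
\end{equation}
where $\mathsf L^\psi$ is the matrix of kernels
\[
\mathsf L^\psi_{ij}(x,y)=(-d(x)\partial_x)^i(-d(y)\partial_y)^j\,\frac{\psi(x)-\psi(y)}{x-y},\qquad i,j=0,1 .
\]
By approximation, \eqref{doi} holds for all $\psi\in C^3(\Delta)$.

Take for $\psi$ the convolution of $\ph$ with a standard mollifier supported in $[-\ep,\ep]$. Then $0\le\psi'\le1$. Also $|\psi^{(j+1)}|\lesssim d^{-j}$ for $j=1,2$, because $\psi'=0$ where $d>\ep$. These bounds show that the four kernels are bounded uniformly in $\ep$: use the first if $|x-y|\ge\frac12\max(d(x),d(y))$, and the second otherwise. As $\ep\to0$, the kernels converge for $x\ne y$ to $(\ph(x)-\ph(y))\sK_{ij}(x,y)$. So $\mathsf L^\psi\to[\ph,\sK]$ in norm, and \eqref{doi} becomes (iii).
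\end{proof}

\begin{theorem}\label{tracef}
Assume Hypothesis~\ref{h4}. Let $F$ be a regular compact set, and let $\ph$ be nondecreasing and Lipschitz with $\ph'=0$ off $F$. The following are equivalent.

{\rm(i)} $\ph(H)-U\ph(H_0)U^*\in\cB_1$ for some $U\in\cU$.

{\rm(ii)} $\int_F\ph'(\la)\int_\R|n(\la,t)|\,d\omega(t)\,d\la<\infty$.

{\rm(iii)} $\int_F\ph'(\la)\|\bS(\la)-I\|_1\,d\la<\infty$.

\noindent The trace formula \eqref{trace} holds for every $U$ as in {\rm(i)}.
\end{theorem}
\begin{proof}
Theorem~\ref{invar} and Lemma~\ref{count} give (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and \eqref{trace}. Assume (iii). We may suppose that $F\ne\emptyset$ and $w=\ph'\le1$. Below, $\equiv$ refers to the pair $(\ph(H_0),\ph(H))$.

Let $\Omega$ be one of the two half-lines forming $\R\setminus\Delta$. Choose a continuous function $\chi$, equal to $1$ on $\Omega$ and supported in the component of $\R\setminus F$ containing $\Omega$. By Lemma~\ref{flow}, the operators $E_1(\Omega)$ and $E_1(\Delta)E_0(\Omega)$ are compact perturbations of $E_1(\Omega)\chi(H_0)$ and $E_1(\Delta)\chi(H_1)E_0(\Omega)$, respectively. The latter two lie in $\ker\delta$. Hence $I\equiv E_1(\Delta)E_0(\Delta)$. By Lemma~\ref{transfer}, Corollary~\ref{matrix}, and Lemma~\ref{tensor},
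\begin{equation}\label{chain}
I\equiv\cZ_1^*\sK\cZ_0\equiv\cV_1^*b_1\sH_Fb_0\cV_0 .
\end{equation}

The factors $b_\ell(\la)$ need not be Hilbert--Schmidt, so we factor their product $c=b_1b_0$ anew. One has $c^*c=(2\pi)^{-2}(\bS-I)(\bS-I)^*$. Put $c_0=|c|^{1/2}$, and let $c_1$ be the uniform limit of $c(|c|+\ep)^{-1/2}$ as $\ep\downarrow0$. Both are continuous $\cB_\infty$-valued functions on $F$, and
\[
c=c_1c_0,\qquad\|c_\ell(\la)\|_2^2=(2\pi)^{-1}\|\bS(\la)-I\|_1 .
\]
A continuous $\cB_\infty$-valued function on $F$ is a uniform limit of polynomials with finite-rank coefficients. So its commutator with $\sH_F$ is compact, as in Hartman's theorem \cite{Ha}. Thus $b_1\sH_Fb_0$ and $c_1\sH_Fc_0$ both differ from $c\,\sH_F$ by compact operators. By \eqref{chain}, and by Corollary~\ref{matrix} and Lemma~\ref{tensor} once more,
\[
I\equiv\cV_1^*c_1\sH_Fc_0\cV_0\equiv Z:=\cV_1^*c_1\sH_\ph c_0\cV_0 .
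\]

By \eqref{rankone}, $\delta(Z)=\cV_1^*\Gamma_1\Gamma_0^*\cV_0$, where $\Gamma_\ell\colon\cK\to L^2(F;\cK)$ maps $e$ to $\sqrt w\,c_\ell e$. By (iii), both $\Gamma_\ell$ are Hilbert--Schmidt, so $\delta(Z)\in\cB_1$. Since $I-Z$ is negligible, $\delta(I-D)\in\cB_1$ for some compact $D$. Lemma~\ref{polar} gives (i).
\end{proof}

We can now prove the first principal result.

\begin{theorem}\label{main}
Assume Hypothesis~\ref{h4}, and let $\Sigma\subset\Lambda$ be measurable. The following are equivalent.

{\rm(i)} $\int_\R|n(\la,t)|\,d\omega(t)<\infty$ for a.e.\ $\la\in\Sigma$.

{\rm(ii)} $\bS(\la)-I\in\cB_1$ for a.e.\ $\la\in\Sigma$.

{\rm(iii)} There is an admissible pair $(\ph,U)$ with $\ph'>0$ a.e.\ on $\Sigma$.

\noindent In {\rm(iii)} one can take $\ph$ bounded and Lipschitz. For every pair as in {\rm(iii)} and a.e.\ $\la\in\Sigma$,
\[
\xi\big(\ph(\la),U\ph(H_0)U^*,\ph(H)\big)=\frac1\pi\int_\R\frac{\ind\big(\Xi(J+A(\la)+tB(\la)),\Xi(J)\big)}{1+t^2}\,dt ,
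\]
and $\det\bS(\la)=\exp(-2\pi i\,\xi(\la,H_0,H))$.
\end{theorem}
\begin{proof}
Lemmas~\ref{regular} and~\ref{count} and Theorem~\ref{invar} give (iii)$\Rightarrow$(i)$\Leftrightarrow$(ii) and the two formulas. Assume (ii). By Egorov's theorem and inner regularity, $\Sigma$ is, up to a null set, a union of disjoint regular compact sets $F_1,F_2,\dots$, on each of which $\|\bS(\la)-I\|_1$ is bounded. Put $\ph_m(x)=|F_m\cap(-\infty,x)|$, and write $\delta_\psi(Z)=\psi(H)Z-Z\psi(H_0)$.

We construct inductively numbers $\gamma_m\in(0,1]$ and operators $Q_m\in I+\cB_\infty$ such that $\delta_{\psi_m}(Q_m)\in\cB_1$, where $\psi_m=\sum_{j\le m}\gamma_j\ph_j$. Start with $\psi_0=0$ and $Q_0=I$.

Suppose $\psi_m$ and $Q_m$ are given. By Theorem~\ref{tracef} there is a $U'\in\cU$ with $\delta_{\ph_{m+1}}(U')\in\cB_1$. Choose finitely many real functions $\chi_i\in C([-\infty,\infty])$ with $\sum_i\chi_i^2=1$, each supported in an interval that misses $F_{m+1}$ or misses $F_1\cup\dots\cup F_m$. Put $Z_i=Q_m$ in the first case and $Z_i=U'$ otherwise, and let
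\[
Q'=\sum_i\chi_i(H)Z_i\chi_i(H_0).
\]
By Lemma~\ref{flow}, $Q'\in I+\cB_\infty$. Each term is annihilated by one of the maps $\delta_{\ph_{m+1}}$, $\delta_{\psi_m}$ and is sent into $\cB_1$ by the other. By Lemma~\ref{negl}\,(ii), applied to $Q'-Q_m$, there is a $Q_{m+1}\in Q'+\cB_1$ with
\[
\|Q_{m+1}-Q_m\|+\|\delta_{\psi_m}(Q_{m+1}-Q_m)\|_1<2^{-m}.
\]
We still have $\delta_{\ph_{m+1}}(Q_{m+1})\in\cB_1$. Choose $\gamma_{m+1}$ so small that
\[
\gamma_{m+1}\big(\|\delta_{\ph_{m+1}}(Q_{m+1})\|_1+|F_{m+1}|\big)<2^{-m}.
\]

The functions $\psi_m$ converge uniformly to a bounded Lipschitz function $\ph$ with $\ph'=\sum_m\gamma_m1_{F_m}$. The operators $Q_m$ converge in norm to some $Q\in I+\cB_\infty$, and $\delta_{\psi_m}(Q_m)$ is a Cauchy sequence in $\cB_1$. Hence $\delta_\ph(Q)\in\cB_1$, and Lemma~\ref{polar} gives (iii).
\end{proof}

\section{Some Applications and Counterexamples}\label{s6}

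Outside the trace class, Gesztesy and Makarov use the trindex of a pair of $\Xi$-operators to define a generalized spectral shift function. In the following situation, where $\Xi(\Phi)=\pi^{-1}\Im\log\Phi$, this quantity is Krein's function of a trace class pair.

\begin{corollary}
Assume Hypothesis~\ref{h4}, and let $\Sigma=\{\la\in\Lambda:B(\la)\in\cB_1\}$. Then $(H_0,H)$ has a spectral shift function on $\Sigma$, and
\[
\xi(\la,H_0,H)=\operatorname{trindex}\big(\Xi(J+A(\la)+iB(\la)),\Xi(J)\big)\quad\text{for a.e. }\la\in\Sigma .
\]
If $GE_{H_0}(\Omega)\in\cB_2$ for an open interval $\Omega$, then $\Sigma$ contains a.e.\ point of $\Omega$. Thus, with Definition~\ref{ssf}, the second assumption in \eqref{Pu} can be dropped.
\end{corollary}
\begin{proof}
At regular points of $\Sigma$ one has $\bS(\la)-I\in\cB_1$, and the trindex equals $\int n(\la,t)\,d\omega(t)$ by \cite[Sect.~4]{GM}. So Theorem~\ref{main} applies. For the last assertion, write $T$ as the sum of the function associated with $GE_{H_0}(\Omega)$ and a function that is analytic across $\Omega$ and self-adjoint there. The first summand has norm boundary values a.e., with trace class imaginary part (see \cite[Sect.~5]{GM}).
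\end{proof}

\begin{remark}
Theorem~\ref{tracef} also covers cases where $B(\la)\notin\cB_1$. Let $H_0=-\nabla^2$ in $L^2(\R^3)$, and let
\[
V(x)=(1+|x|^2)^{-1}\cos x_1,\qquad G=|V|^{1/2},\qquad J=\sgn V .
\]
Every compact interval $F\subset(0,1/4)$ is regular, by the limiting absorption principle and the absence of positive eigenvalues \cite[Sects.~XIII.8, XIII.13]{RS}. Let $\Gamma$ be the restriction of the Fourier transform to the sphere $|p|^2=\la$, and let $L^2_1$ be the $L^2$ space with weight $1+|x|^2$. Then $B(\la)$ is a positive multiple of $G\Gamma^*(G\Gamma^*)^*$, whose trace is infinite since $V\notin L^1$. Up to a factor bounded on $F$, $\|\bS(\la)-I\|_1$ equals $\|\Gamma(V-VR(\la+i0)V)\Gamma^*\|_1$. We show that this is bounded on $F$.

The Fourier transform of $V$ is smooth in $|p|<1$, so $\Gamma V\Gamma^*$ has a smooth kernel. Choose $\chi\in C_0^\infty((-1/4,1/4))$ equal to $1$ near $[0,\max F]$, and put
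\[
u=(H_0-\la)^{-1}(I-\chi(H_0))V\Gamma^*,\qquad r=\chi(H_0)V\Gamma^*-Vu .
\]
Since $V\in L^2$, the operators $V\Gamma^*$ and $u$ are Hilbert--Schmidt into $L^2$. By this and the smoothness just noted, $r$ is Hilbert--Schmidt into $L^2_1$. Also $u$ maps into $L^2_1\cap\dom H$, and $V\Gamma^*=(H-\la)u+r$. Hence
\[
\Gamma VR(\la+i0)V\Gamma^*=(V\Gamma^*)^*u+u^*r+r^*R(\la+i0)r\in\cB_1,
\]
uniformly on $F$. So \eqref{trace} holds for every nondecreasing Lipschitz $\ph$ with $\ph'=0$ off $F$.
\end{remark}

\begin{remark}
In Theorem~\ref{main} one can in general take neither $U=I$ nor $\ph\in C^1$. Let $D=\operatorname{diag}(1/j)_{j\ge1}$ in $\ell^2$, and let $(p_m,q_m)$ enumerate the pairs of rationals $0\le p<q\le1$. In $\ell^2\oplus\ell^2$ put
\[
h_m=p_mI\oplus q_mI,\qquad u_m=\exp\begin{pmatrix}0&-4^{-m}D\\4^{-m}D&0\end{pmatrix}.
\]
Let $(H_0,H)$ be the direct sum of all pairs $(h_m,u_mh_mu_m^*)$, all pairs $(p_mI,p_mI+4^{-m}D)$, and an arbitrary trace class pair. Then $V=H-H_0$ is compact, and we take $G=|V|^{1/2}$, $J=\sgn V$.

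For a.e.\ $\la$ one has $\dist(\la,\{p_m,q_m\})\ge2^{-m}$ for all large $m$. The $m$th summands of $T(\la+iy)$ are then $O(2^{-m})$, uniformly in $y$. So $\Lambda$ has full measure and $B(\la)\in\cB_1$ a.e., and Theorem~\ref{main} applies with $\Sigma=\Lambda$.

On the other hand, $f(u_mh_mu_m^*)-f(h_m)\in\cB_1$ only if $f(p_m)=f(q_m)$. Hence $f(H)-f(H_0)\notin\cB_1$ for every continuous $f$ that is not constant on $[0,1]$. Furthermore, the first family of summands contributes nothing to $n$, by Theorem~\ref{invar}. The second contributes
\[
\sum_m\#\{j:p_m<\la<p_m+4^{-m}/j\},
\]
which is integrable on no subinterval of $[0,1]$. By \eqref{L1}, every $C^1$ function $\ph$ that occurs in an admissible pair is constant on $[0,1]$.
\end{remark}

\begin{remark}
In view of Theorem~\ref{invar}, one might hope to replace the assumption $\Sigma\subset\Lambda$ in Theorem~\ref{main} by the existence of $n(\la+i0,t)$. This is not possible. Let $H_0$ be multiplication by $x$ in $L^2([0,1])$. Let $\mu$ be a continuous measure with support $[0,1]$, carried by a Borel null set $N$. By Andersen's theorem on continuous nests \cite{An} (see also \cite[Ch.~13]{Da}), there is a unitary copy $H$ of multiplication by $x$ in $L^2(\mu)$ such that
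\[
C(x)=E_H((-\infty,x])-E_{H_0}((-\infty,x])
\]
is compact, norm-continuous in $x$, and of norm less than $1/(2\pi)$.

For smooth $f$ one has $f(H)-f(H_0)=-\int f'(x)C(x)\,dx$. So $H-H_0$ is compact, and $\|a_z(H)-a_z(H_0)\|<1$. By \eqref{small} and \eqref{nnu}, $n(z,0)=0$. For $f=e^{ia_z}$ we have $\int f'=0$, and $|f'|/2\pi$ is the Poisson kernel. Hence $\|\bS(\la+iy)-I\|\to0$ as $y\downarrow0$, and $n(\la+i0,t)=0$ for all $\la$ and $t$.

Suppose that $(\ph,U)$ is admissible and that $\Omega=\{\la\in[0,1]\setminus N:0<\ph'(\la)<\infty\}$ has positive measure. Then $\ph(H_0)$ has a nonzero absolutely continuous part on $\ph(\Omega)$, whereas $E_{\ph(H)}(\ph(\Omega))=E_H(\Omega)=0$. This contradicts the Kato--Rosenblum theorem.
\end{remark}

\end{document}
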